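\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha} \newcommand{\s}{\sigma} \newcommand{\dl}{\delta}
\newcommand{\R}{\mathbf{R}} \newcommand{\cA}{\mathcal{A}}
\newcommand{\Wa}{W_\alpha} \newcommand{\inv}{^{-1}} \newcommand{\tn}{\otimes}
\newcommand{\tsp}{\tilde\sigma_+} \newcommand{\tsm}{\tilde\sigma_-}
\newcommand{\tum}{\tilde u_-} \newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}}
\begin{document}

\begin{center}{\large\bf A Short Derivation of the Inverse and Determinant\\[1ex]
of Truncated Wiener-Hopf Operators with Two Real Zeros}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{1. Introduction and statement of results}

For an application to the cylindrical Toda equations \cite{W1}, Widom \cite{W} found the inverse and the determinant of a truncated Wiener-Hopf operator, up to exponentially small errors, when the symbol has two simple real zeros or one double zero. He states four theorems, each with a computation of its own. We obtain all four by one argument. The zeros are moved off the real line, where the problem is regular, and Hadamard's three circles theorem carries the estimates back.

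We begin with notation and the regular case. Let $v=c+\hat k$, where $k\in L^1(\R)$ and $\hat k(\xi)=\int e^{ix\xi}k(x)\,dx$. The operators $W(v)$ on $L^2(\R^+)$ and $\Wa(v)$ on $L^2(0,\al)$ are $cI$ plus the kernel $k(x-y)$, and $H(v)$ has kernel $k(x+y)$ on $\R^+$. We call $v$ a plus or minus function if $k$ is supported in $\R^+$ or $\R^-$, and we write $\tilde v(\xi)=v(-\xi)$. A symbol $\s=c+\hat k$ is {\it regular} if it has no zero on $\R\cup\{\infty\}$ and has index zero. It is then a product $\s_-\s_+$ of an invertible minus and an invertible plus function. If also $\log\s\in L^1$ and $\int|x|\,|k(x)|^2dx<\infty$, the Kac-Akhiezer formula \cite[\S10.79]{BS} says that $\det\Wa(\s)\sim G(\s)^\al E(\s)$ as $\al\to\infty$, where
\begin{equation}\label{GE}
\log G(\s)=\frac1{2\pi}\int\log\s\,d\xi,\qquad
\log E(\s)=\frac1{2\pi i}\int(\log\s_+)'\,\log\s_-\,d\xi .
\end{equation}
This is the only asymptotic result we shall quote.

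The singular symbols of \cite{W} are those $\s=c+\hat k$, with $e^{\dl|x|}k\in L^1$ for some $\dl>0$, that have the form
\[\s(\xi)=(\xi^2-p^2)\,\tau(\xi),\]
where $p$ is real and $\psi=(1+\xi^2)\,\tau$ is regular. Put $\tau_\pm=\psi_\pm/(1\mp i\xi)$ and
\[\s_+=-i(\xi+p)\,\tau_+,\qquad \s_-=i(\xi-p)\,\tau_-,\]
and define $u_\pm$ by\footnote{This is how $u_\pm$ are used in the proofs in \cite{W}. The introduction there defines them with the additional factors $\tau_\pm(\mp p)$, which are normalized to 1 in the proof of Theorem 2.}
\[\frac1{\s_+}=\frac1{\tau_+(-p)}\,\frac1{-i(\xi+p)}+u_+,\qquad
\frac1{\tsm}=\frac1{\tau_-(p)}\,\frac1{-i(\xi+p)}+\tum .\]
The fraction $1/(-i(\xi+p))$ is always read as the transform of $e_p(x)=e^{ipx}$ restricted to $\R^+$. This defines the triangular operators $\Wa(1/\s_\pm)$, and also
\begin{equation}\label{Hpm}
H_+=H(1/\s_+)=H(u_+)+\frac{e_p\tn e_p}{\tau_+(-p)},\qquad
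H_-=H(1/\tsm)=H(\tum)+\frac{e_p\tn e_p}{\tau_-(p)} .
\end{equation}
Here $v\tn w$ has kernel $v(x)\,w(y)$. When $p\ne0$ the integral $\int_0^\infty e_p^2\,dx$ is given the value $-1/(2ip)$, which it has when $\im p>0$. Let $P$ be multiplication by $\chi_{(0,\al)}$, used also for restriction and extension by zero, and let $(Qf)(x)=\chi_{(0,\al)}(x)f(\al-x)$. For $p\ne0$ set
\[\zeta=H_+e_p,\qquad \eta=H_-e_p,\qquad
A=\frac{2ip}{\tau_-(p)\,\tau_+(-p)\,e^{-i\al p}-\tau_+(p)\,\tau_-(-p)\,e^{i\al p}} .\]

\stmt{Theorem 1 \boldmath$(p\ne0)$.} For some $\dl>0$ the following holds. If $A=O(e^{\dl\al})$, then $\Wa(\s)$ is invertible for large $\al$, and
\begin{align*}
\Wa(\s)\inv\equiv{}&\Wa(1/\s_+)\,\Wa(1/\s_-)-QH_-H_+Q\\
&+A\,\big[\,e^{i\al p}\,\tau_+(p)\,\tau_-(-p)\,(P\zeta\tn P\eta+Q\eta\tn Q\zeta)\\
&\qquad-\tau_+(p)\,\tau_+(-p)\,P\zeta\tn Q\zeta-\tau_-(p)\,\tau_-(-p)\,Q\eta\tn P\eta\,\big].
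\end{align*}

The sign $\equiv$ means two things. The difference of the two sides has operator norm $O(e^{-\dl\al})$ for some $\dl>0$. Its kernel is also uniformly $O(e^{-\dl\al})$, provided that $e^{\dl|x|}k\in L^2$ for some $\dl>0$. We call this {\it the $L^2$ case}; it includes every bounded $k$. In \cite{W} the uniform estimate is stated without a proviso, but its proof takes the kernels to be bounded. We show in \S5 that it is false if nothing beyond $e^{\dl|x|}k\in L^1$ is assumed.

For $p=0$ normalize the factors by $\tau_+(0)=\tau_-(0)$, and put $B=\al+i\,(\s_+/\s_-)'(0)$.

\stmt{Theorem 2 \boldmath$(p=0)$.} For large $\al$ the inverse of $\Wa(\s)$ exists, and
\begin{align*}
\Wa(\s)\inv\equiv{}&\Wa(1/\s_+)\,\Wa(1/\s_-)-QH(\tum)H(u_+)Q\\
&-B\inv\,[\,QH(\tum)1+\Wa(1/\s_+)1\,]\tn[\,QH(u_+)1+\Wa(1/\tsm)1\,].
\end{align*}

In \cite{W} Theorem 1 is proved by multiplying out a trial inverse built from operators with distribution symbols. Theorem 2 is obtained from a limit evaluated by computer, and again by a separate verification.

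For the determinants assume also $\log\s\in L^1$. Then $\s-1\in L^1$, so $k$ is bounded and we are in the $L^2$ case. The constants $G(\s)$ and $E(\s)$ are the limits of (\ref{GE}) as $p$ descends to the real line with $\tau$ fixed. Equivalently, the contour passes above $-p$ and below $p$. For $p=0$ the second integral diverges, and $E(\s)$ means the limit of $-2ip\,E(\s)$ as $p\to0$.\footnote{This is the constant of \cite[\S4]{W}, where it is fixed by the example $\xi^2/(1+\xi^2)$. Its value is given by (\ref{GEp}) below.}

\stmt{Theorem 3 \boldmath$(p\ne0)$.} For some $\dl>0$,
\[\frac{\det\Wa(\s)}{G(\s)^\al}=\Big(1-\frac{\tau_+(p)\,\tau_-(-p)}{\tau_+(-p)\,\tau_-(p)}\,e^{2i\al p}\Big)E(\s)+O(e^{-\dl\al}).\]

\stmt{Theorem 4 \boldmath$(p=0)$.} For some $\dl>0$,
\[\frac{\det\Wa(\s)}{G(\s)^\al}=B\,E(\s)+O(e^{-\dl\al}).\]

Earlier results are due to Mikaelyan \cite{M} for the leading term when $p=0$, to Albeverio and Makarov \cite{AM} for positive $\tau$, and to B\"ottcher \cite{B1} for rational symbols. Kozlowski \cite{K} has since treated Fisher-Hartwig symbols by Riemann-Hilbert methods. Widom derives Theorems 3 and 4 by integrating a trace formula along a path of symbols that starts at a rational one. Our proof needs no such path. It also shows that the error is locally uniform in $p$, which was expected but not proved in \cite[\S4]{W}.

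The argument runs as follows. When $\im p>0$ the symbol is regular, and there are exact formulas for the inverse and the determinant in terms of two Hankel operators (Lemma~1). Each of these operators has rank one up to an error $O(e^{-\dl\al})$, and inserting the rank one parts gives the stated formulas. The implied constants may blow up as $p$ approaches the real line, but the rate $\dl$ does not change, and by Lemma~2 that is enough.

Lemma 1 is essentially known, and we include its short proof. Its first formula is a continuous version, rearranged, of one of B\"ottcher and Silbermann \cite{BS1}. Its second is the identity of Geronimo-Case \cite{GC} and Borodin-Okounkov \cite{BO} in the form given by Basor and Chen \cite{BC}. The proof follows \cite{BW1} and \cite{B2}. The idea of regularizing a singular symbol in order to apply that identity appears in Basor and Widom \cite{BW2}, who remove the regularization at fixed $\al$. Both \cite{BW2} and \cite{W} use analyticity in a parameter to dispose of exceptional values. What we add is the use of the three circles theorem in the variable $p$, together with a form (\ref{T2}) of the approximate inverse that is valid for $p=0$ and $p\ne0$ alike.

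\head{2. Moving the zeros}

From now on $\tau$ is fixed, $\dl\in(0,1)$ is fixed and small, and $p$ varies in the strip $S=\{|\im p|<\dl\}$. Let $S^+$ be the part where $\im p>0$. Let $\cA$ be the Banach algebra of all $c+\hat k$ with $e^{\dl|x|}k\in L^1$, or with $e^{\dl|x|}k\in L^1\cap L^2$ in the $L^2$ case.

If $v=c+\hat k\in\cA$ and $p\in S$, then $(v(\xi)-v(-p))/(-i(\xi+p))$ is the transform of
\[-\int_x^\infty e^{ip(x-t)}k(t)\,dt\quad(x>0),\qquad \int_{-\infty}^x e^{ip(x-t)}k(t)\,dt\quad(x<0).\]
So this quotient belongs to $\cA$ and is analytic in $p$. Dividing the original symbol by its two zeros shows that $\psi\in\cA$. For small $\dl$ it has no zero in the closed strip, so by the Wiener-L\'evy theorem $\log\psi$, $\psi_\pm$ and $1/\psi_\pm$ belong to $\cA$.\footnote{In the $L^2$ case use also Plancherel's theorem on the edges of the strip, where $\log\psi-\log\psi(\infty)=O(|\psi-\psi(\infty)|)$ at infinity.} Since $\s_\pm=\psi_\pm\,(\xi\pm p)/(\xi\pm i)$, the same division gives, for $v\in\cA$,
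\begin{equation}\label{split}
\frac v{\s_+}=\frac{v(-p)}{\tau_+(-p)}\,\frac1{-i(\xi+p)}+\text{an element of }\cA,
\end{equation}
the last term being analytic in $p\in S$ if $v$ is. Replacing $\s$ by $\tilde\s$ leaves $p$ unchanged and interchanges $\s_+$ with $\tsm$; we refer to this as {\it symmetry}. In particular $u_\pm\in\cA$, analytically in $p$.

For $p\in S^+$ the symbol $\s$ is regular with factors $\s_\pm$, and $e_p\in L^2(\R^+)$, so the conventions of \S1 are literally true. Put $L=\Wa(\s_+)$ and $U=\Wa(\s_-)$. Their inverses are $\Wa(1/\s_+)$ and $\Wa(1/\s_-)$, for $p\in S^+$ and hence throughout $S$. For $p\in S^+$ put
\[M_0=H(\s_-/\s_+),\qquad N_0=H(\tsp/\tsm),\]
and let $M$ and $N$ be obtained from these by replacing $x+y$ by $\al+x+y$ in the kernels.

\stmt{Lemma 1.} Let $p\in S^+$. If $I-MN$ is invertible, then so is $\Wa(\s)$, and
\begin{equation}\label{exinv}
\Wa(\s)\inv=L\inv U\inv-(QH_--PH_+N)\,(I-MN)\inv\,(H_+Q-MH_-P).
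\end{equation}
If $\log\s\in L^1$, then
\begin{equation}\label{exdet}
\det\Wa(\s)=G(\s)^\al\,E(\s)\,\det(I-MN).
\end{equation}

\stmt{Proof.} We use the elementary identity $W(vw)=W(v)W(w)+H(v)H(\tilde w)$, and the fact that $W(v)H(w)=H(vw)$ for a minus function $v$. The first gives
\[I-N_0M_0=W(\tsp/\tsm)\,W(\tsm/\tsp)=W(\tsp)\,W(\tilde\s)\inv\,W(\tsm),\]
so $W(\tilde\s)=W(\tsm)\,(I-N_0M_0)\inv\,W(\tsp)$. Multiply by $Q$ on both sides. By triangularity $QW(\tsm)=UQ$ and $W(\tsp)Q=QL$. With $Z=I-M_0N_0$ we obtain
\begin{equation}\label{fact}
\Wa(\s)=U\,[\,I+QN_0\,Z\inv M_0Q\,]\,L .
\end{equation}
In general $I+XZ\inv Y$ has inverse $I-X(Z+YX)\inv Y$. Here $X=QN_0$, $Y=M_0Q$ and
\[Z+YX=I-M_0(I-P)N_0=I-MN.\]
So (\ref{exinv}) follows from
\[L\inv QN_0=QW(1/\tsp)N_0-QW(1/\tsp)(I-P)N_0=QH_--PH_+N\]
and from $M_0QU\inv=H_+Q-MH_-P$, which is the transpose of the symmetric relation. (In the term with $I-P$, shift the variable of integration by $\al$.)

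If $\log\s\in L^1$, then $M_0$ and $N_0$ are Hilbert-Schmidt by (\ref{split}), and the bracket in (\ref{fact}) has determinant $\det(I-MN)/\det Z$. Let $U_t=\exp t\Wa(\log\s_-)$ and $L_t=\exp t\Wa(\log\s_+)$, so that $U_1L_1=UL$. The derivative of $U_tL_t$ is the trace class operator $U_t\Wa(\log\s)L_t$. Hence $\log\det U_tL_t$ has derivative $\operatorname{tr}\Wa(\log\s)=\al\log G(\s)$, and $\det UL=G(\s)^\al$. This proves (\ref{exdet}) with $1/\det Z$ in place of $E(\s)$. Since $\det(I-MN)\to1$ as $\al\to\infty$, the Kac-Akhiezer formula identifies the two constants. \hfill$\Box$

\stmt{Lemma 2.} Let $F_\al$ be analytic functions on $S$. Suppose that $F_\al=O(e^{-\dl\al})$ on each compact subset of $S^+$, and that on each compact subset of $S$ we have $F_\al=O(e^{C\al})$ for some $C$. Then for every $\kappa<\dl$ we have $F_\al=O(e^{-\kappa\al})$ on bounded subsets of $\R$.

\stmt{Proof.} Let $p$ be real and $r=\dl/4$. Take the circles with center $p+ir$ and radii $r-\varepsilon$, $r$ and $2r$. The first lies in $S^+$, the second passes through $p$, and the third lies in $S$. By the three circles theorem the logarithm of the maximum modulus is a convex function of the logarithm of the radius. So
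\[F_\al(p)=O\big(e^{-(1-\theta)\dl\al+\theta C\al}\big),\qquad
\theta=\frac{\log(r/(r-\varepsilon))}{\log(2r/(r-\varepsilon))}.\]
The number $C$ does not depend on $\varepsilon$, and $\theta\to0$ as $\varepsilon\to0$. \hfill$\Box$

\medskip
The constant in the conclusion depends on $F_\al$ only through the constants in the hypotheses. So the lemma extends to operator-valued $F_\al$, by applying it to matrix elements.

\head{3. Proof of Theorems 1 and 2}

In this section $O_*$ denotes a bound for the operator norm on $L^2(0,\al)$ and, in the $L^2$ case, also for the supremum of the kernel, which is the norm from $L^1$ to $L^\infty$. Define
\[m=e^{i\al p}\,\frac{\tau_-(-p)}{\tau_+(-p)},\qquad
n=e^{i\al p}\,\frac{\tau_+(p)}{\tau_-(p)},\qquad B=\frac{mn-1}{2ip}.\]
These are analytic in $S$. At $p=0$ we get $B=\al-i\,(\log(\tau_+/\tau_-))'(0)$, which is the $B$ of Theorem 2.

\stmt{Nonreal zeros.} Let $p$ lie in a compact subset of $S^+$. The operator $\Pi=-2ip\,e_p\tn e_p$ is idempotent, with $\Pi e_p=e_p$. By (\ref{split}) with $v=\s_-$, and by symmetry,
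\begin{equation}\label{MN}
M=m\,\Pi+O(e^{-\dl\al}),\qquad N=n\,\Pi+O(e^{-\dl\al})
\end{equation}
in operator norm, and in the $L^2$ case in Hilbert-Schmidt norm. Also $m,n\to0$ as $\al\to\infty$, so $I-MN$ has a uniformly bounded inverse for large $\al$. Replace $M$ and $N$ in (\ref{exinv}) by $m\Pi$ and $n\Pi$. Since $(I-mn\Pi)\inv=(I-\Pi)+\Pi/(1-mn)$, the right side becomes
\begin{equation}\label{T}
T=L\inv U\inv-QH_-(I-\Pi)H_+Q-B\inv\,(Q\eta-nP\zeta)\tn(Q\zeta-mP\eta).
\end{equation}
The error is a sum of operators of norm $O(e^{-\dl\al})$, each multiplied by $QH_-$ or $PH_+$ on the left and by $H_+Q$ or $H_-P$ on the right. In the $L^2$ case the rows and columns of the kernels of $H_\pm$ are bounded in $L^2$. So, by the Schwarz inequality,
\begin{equation}\label{reg}
\Wa(\s)\inv-T=O_*(e^{-\dl\al}).
\end{equation}

\stmt{Two forms of \boldmath$T$.} Using $H_-\Pi H_+=-2ip\,\eta\tn\zeta$ and $1+2ipB=mn$, we expand (\ref{T}) as
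\begin{align}\label{T1}
T={}&L\inv U\inv-QH_-H_+Q\notag\\
&-B\inv\,[\,mn\,(P\zeta\tn P\eta+Q\eta\tn Q\zeta)-n\,P\zeta\tn Q\zeta-m\,Q\eta\tn P\eta\,].
\end{align}
Since $-B\inv=A\,e^{-i\al p}\,\tau_+(-p)\,\tau_-(p)$, this is the operator in Theorem 1.

For the second form, note that $I-\Pi$ annihilates the rank one terms in (\ref{Hpm}) from either side. Next,
\[\eta=H(\tum)e_p-\frac{e_p}{2ip\,\tau_-(p)},\qquad
\zeta=-\frac{e_{-p}}{2ip\,\tau_+(p)}-W(1/\s_+)e_{-p}.\]
The first relation comes from (\ref{Hpm}). The second comes from splitting at $x$ the Fourier integral for $1/\s_+(p)$. Since $Qe_p=e^{i\al p}Pe_{-p}$, the two fractions cancel in $Q\eta-nP\zeta$. With the symmetric relation for $Q\zeta-mP\eta$, this turns (\ref{T}) into
\begin{align}\label{T2}
T={}&L\inv U\inv-QH(\tum)\,(I+2ip\,e_p\tn e_p)\,H(u_+)Q\notag\\
&-B\inv\,[\,QH(\tum)e_p+n\Wa(1/\s_+)e_{-p}\,]\tn[\,QH(u_+)e_p+m\Wa(1/\tsm)e_{-p}\,].
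\end{align}
This defines $T$ wherever $B\ne0$, and shows that $BT$ is analytic throughout $S$. By analytic continuation (\ref{T1}) remains valid for real $p\ne0$. At $p=0$, with $\tau_+(0)=\tau_-(0)$, we have $m=n=1$, and (\ref{T2}) is the operator in Theorem 2.

\stmt{Real zeros.} Consider the analytic function
\[F_\al=\Wa(\s)\,BT-B\,I .\]
On compact subsets of $S^+$ it is $O_*(e^{-\dl\al})$, by (\ref{reg}). On compact subsets of $S$ it is $O_*(e^{C\al})$, by (\ref{T2}). Indeed $B$, the functions in the tensor products, and the norms of $L\inv$ and $U\inv$ on $L^1$, $L^2$ and $L^\infty$ all grow at most exponentially. For the supremum of the kernel we use in addition
\[\Wa(\s)L\inv U\inv-I=(\Wa(\s)-UL)\,L\inv U\inv=QH(\tsm)H(\s_+)Q\,L\inv U\inv,\]
and the fact that in the $L^2$ case the products $H(\tsm)H(\s_+)$ and $H(\tum)H(u_+)$ have bounded kernels.

Now let $p$ be real and $0<\kappa<\dl$. Lemma 2 gives
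\[\Wa(\s)\,T=I+R,\qquad R=O_*(|B|\inv e^{-\kappa\al}).\]
Suppose that $B\inv=O(e^{\kappa\al/3})$. For $p\ne0$ this is the hypothesis of Theorem 1, since $|B|\inv$ is a constant multiple of $|A|$. For $p=0$ it is automatic. Then for large $\al$ the norm of $R$ is less than $1/2$ on $L^2$, and in the $L^2$ case on $L^\infty$ as well. So $\Wa(\s)$ is onto. Being a nonzero multiple of $I$ plus a compact operator, it is invertible. By (\ref{T2}) the norm of $T$ on $L^2$ and on $L^\infty$ is $O(\al^3e^{\kappa\al/3})$. Hence
\[\Wa(\s)\inv-T=-T\,(I+R)\inv R=O_*(\al^3e^{-\kappa\al/3}),\]
and both theorems are proved. \hfill$\Box$

\head{4. Proof of Theorems 3 and 4}

We first record how the constants depend on $p$. We may take $\psi_\pm(\infty)=1$, since this does not affect $mn$ or $B$. Let $p\in S^+$, and write $\log\s=\hat s$ and $\log\psi=\hat s_0$. Then
\[s(x)=s_0(x)+\frac{e^{-|x|}-e^{ip|x|}}{|x|},\]
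and (\ref{GE}) reads $\log G(\s)=s(0)$ and $\log E(\s)=\int_0^\infty x\,s(x)\,s(-x)\,dx$. Multiply out the last integrand. The cross terms give values of $\log\psi_\pm$, and the remaining new term is a Frullani integral, equal to $\log\big((1-ip)^2/(-4ip)\big)$. So
\begin{equation}\label{GEp}
G(\s)=e^{-1-ip}\,G(\psi),\qquad
E^*:=-2ip\,E(\s)=\frac{(1-ip)^2\,\psi_+(i)\,\psi_-(-i)}{2\,\psi_+(p)\,\psi_-(-p)}\,E(\psi).
\end{equation}
Both expressions are analytic and nonzero in $S$.

Consider the function
\[F_\al=G(\s)^{-\al}\det\Wa(\s)-B\,E^*.\]
We have $\s-1=(\psi-1)-(1+p^2)\,\tau$, and the trace norm of $\Wa(v)$ is at most $\al\,\|v\|_1/2\pi$. So $F_\al$ is analytic in $S$ and is $O(e^{C\al})$ on compact subsets. On compact subsets of $S^+$, (\ref{MN}) gives $MN=mn\,\Pi+O(e^{-\dl\al})$ in trace norm, whence
\[\det(I-MN)=1-mn+O(e^{-\dl\al}).\]
Since $(1-mn)\,E(\s)=B\,E^*$, it follows from (\ref{exdet}) that $F_\al=O(e^{-\dl\al})$ there. By Lemma 2, for every $\kappa<\dl$,
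\[G(\s)^{-\al}\det\Wa(\s)=B\,E^*+O(e^{-\kappa\al}),\]
uniformly for $p$ in bounded subsets of $\R$. For $p\ne0$ this is Theorem 3, and for $p=0$ it is Theorem 4. \hfill$\Box$

\head{5. On the hypothesis for the uniform estimate}

This section is not needed for the proofs. It shows that the error in Theorems 1 and 2 can have an unbounded kernel when only $e^{\dl|x|}k\in L^1$ is assumed.

Let $h(x)=c\,e^{-|x|}\,|\sin\pi x|^{-3/4}$, with $c>0$ so small that $\|h\|_1<1$. Take $\psi=1-\hat h$ and any real $p$. Fix $\al$ such that $\Wa(\s)$ is invertible and $B\ne0$. The functions $\s-\psi$ and $u_\pm-1/\psi_\pm$ are transforms of bounded integrable functions, and
\[H(1/\tilde\psi_-)\,H(1/\psi_+)=W(1/\tilde\psi)-W(\tilde\psi)\inv.\]
So by (\ref{T2}) and the resolvent identity, $\Wa(\s)\inv-T$ differs by an operator with bounded kernel from
\[D=\Wa(\psi)\inv-P\,W(\psi)\inv P-Q\,W(\tilde\psi)\inv Q+\Wa(1/\psi).\]
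Expand the four operators in Neumann series. The terms are integrals of the products $h(x-t_1)\,h(t_1-t_2)\cdots h(t_j-y)$, with all $t_i$ in $(0,\al)$, $(0,\infty)$, $(-\infty,\al)$ and $\R$, respectively. By inclusion-exclusion, what survives in $D$ are the integrals over the sets where some $t_i$ exceeds $\al$ and another is negative. Since $h>0$,
\[D(x,y)\ge\int_\al^\infty\!\!\int_{-\infty}^0h(x-t_1)\,h(t_1-t_2)\,h(t_2-y)\,dt_2\,dt_1 .\]
Take an integer $l>\al+1$ and suppose $0<d=|x-y|<1$. On the square $|t_1-x-l|<d$, $|t_2-y+l|<d$, each factor is at least a positive constant times $d^{-3/4}$. Therefore $D(x,y)$ is at least a positive constant times $|x-y|^{-1/4}$, which is unbounded.

\begin{thebibliography}{99}

\bibitem{AM} S. Albeverio and K. A. Makarov, {\it Extension of the Ahiezer-Kac determinant formula to the case of real-valued symbols with two real zeros}, Acta Appl. Math. {\bf 62} (2000) 155--186.

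\bibitem{BC} E. L. Basor and Y. Chen, {\it A note on Wiener-Hopf determinants and the Borodin-Okounkov identity}, arXiv: math/0202062.

\bibitem{BW1} E. L. Basor and H. Widom, {\it On a Toeplitz determinant identity of Borodin and Okounkov}, Integral Equations Operator Theory {\bf 37} (2000) 397--401.

\bibitem{BW2} E. L. Basor and H. Widom, {\it Wiener-Hopf determinants with Fisher-Hartwig symbols}, arXiv: math/0205198.

\bibitem{BO} A. Borodin and A. Okounkov, {\it A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory {\bf 37} (2000) 386--396.

\bibitem{B1} A. B\"ottcher, {\it Wiener-Hopf determinants with rational symbols}, Math. Nachr. {\bf 144} (1989) 39--64.

\bibitem{B2} A. B\"ottcher, {\it One more proof of the Borodin-Okounkov formula for Toeplitz determinants}, arXiv: math/0012200.

\bibitem{BS1} A. B\"ottcher and B. Silbermann, {\it Notes on the asymptotic behavior of block Toeplitz matrices and determinants}, Math. Nachr. {\bf 98} (1980) 183--210.

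\bibitem{BS} A. B\"ottcher and B. Silbermann, Analysis of Toeplitz Operators, Akademie-Verlag, Berlin (1989).

\bibitem{GC} J. S. Geronimo and K. M. Case, {\it Scattering theory and polynomials orthogonal on the unit circle}, J. Math. Phys. {\bf 20} (1979) 299--310.

\bibitem{K} K. K. Kozlowski, {\it Truncated Wiener-Hopf operators with Fisher Hartwig singularities}, arXiv: 0805.3902.

\bibitem{M} L. V. Mikaelyan, {\it Asymptotics of determinants of truncated Wiener-Hopf operators in a singular case} (Russian), Akad. Nauk Armyan. SSR Dokl. {\bf 82} (1986) 151--155.

\bibitem{W} H. Widom, {\it On the inverse and determinant of certain truncated Wiener-Hopf operators}, arXiv: math/0605076, version of October 2, 2006.

\bibitem{W1} H. Widom, {\it Asymptotics of a class of operator determinants with application to the cylindrical Toda equations}, arXiv: nlin.SI/0605021.

\end{thebibliography}
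\end{document}
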